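\documentclass{article}
\usepackage{natbib}
\setcitestyle{authoryear,open={(},close={)}}
\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cJ}{\mathcal{J}}

\title{Nearly Feasible Joint Posterior Beliefs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{abst} showed that a joint distribution of $n$ agents' beliefs about a binary state arises from Bayesian updating if and only if no trading scheme is profitable. Their condition involves all the agents at once. We prove a quantitative and local form of this theorem. For every $k$ we give a no-trade condition that uses only the $k$-agent marginals, is necessary for feasibility, and explains the beliefs up to an error, summed over all agents, of order $1/\log\frac{n}{n-k}$. This order is exact for all $1\le k<n$, and no necessary condition on these marginals does better. For $k=o(n)$ we also find the leading constant. When each group of $k$ agents is merely feasible on its own, we compute the worst-case error exactly, for every $n$, $k$ and prior. As an application, we determine the order of the loss from using only indicator trading schemes.
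\end{abstract}

\section{Introduction}

How much of a population must one observe in order to tell whether its members are Bayesian? Suppose that $n$ agents hold beliefs about a binary state. The joint distribution of these beliefs is \emph{feasible} if it is the distribution of posteriors under some common prior and some information structure. The main theorem of \citet*{abst} characterizes feasibility: a distribution is feasible exactly when a mediator, who trades with each agent at a price that the agent considers fair, cannot guarantee a positive expected profit.

To apply this theorem one needs the joint distribution of all $n$ beliefs. For two agents it reduces to the inequalities of \citet*{dawid}, which \citet{abst} identify as a quantitative form of the Agreement Theorem \citep{aumann}. For three agents they show by example that it is not enough to check every pair, nor to check the \emph{indicator} schemes that suffice for two agents. These examples do not say how much such partial checks miss. We answer this question for groups of every size.

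We measure infeasibility by the \emph{total error}: the least sum, over the agents, of the expected distances between their beliefs and their correct posteriors in some information structure. A minimax argument shows that the total error equals the mediator's maximal profit from trading at most one unit with each agent (Theorem~\ref{thm:quant}).

One natural test is to check that every group of $k$ agents is feasible. We find the worst-case total error of a distribution that passes this test, exactly, for every $n$, $k$ and prior (Theorem~\ref{thm:groups}). It is of order $\sqrt{n(n-k)/k}$.

Our main result is that the same data support a much stronger test (Theorem~\ref{thm:local}). We require the mediator to cover her position with contracts that each refer to at most $k$ agents. The resulting \emph{$k$-local no-trade condition} is necessary for feasibility and depends only on the $k$-agent marginals. For $k=n$ it is the condition of \citet{abst}. For all $k<n$, the worst-case total error of a distribution that satisfies it is of order
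\[
 \frac{1}{\log\frac{n}{n-k}},
\]
and no necessary condition on the $k$-agent marginals has a better guarantee. The table compares the worst-case total errors of the two tests.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|ccc}
 & $k\to\infty$, $k=o(n)$ & $k=n/2$ & $k=n-1$\\ \hline
every $k$ agents are feasible & $\sim n/\sqrt{2\pi k}$ & $\Theta(\sqrt n)$ & $\Theta(1)$\\
$k$-local no-trade condition & $\sim (0.2801\ldots)\,n/k$ & $\Theta(1)$ & $\Theta(1/\log n)$
\end{tabular}
\end{center}
Thus the marginals of groups that comprise half of the population explain all $n$ beliefs up to a bounded total error, however large $n$ is. For both tests the error can be spread so that each agent bears at most a constant times a $1/n$ share of the worst-case total.

We apply these results to pairs of agents, to indicator schemes, and to the total variation distance from the feasible set. In particular, indicator schemes miss an error of order $1/\sqrt n$ per agent in the worst case.

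Several questions remain open. We determine the leading constant in Theorem~\ref{thm:local} only for $k=o(n)$. For finite $n$, our bounds on the largest individual error are shown to be optimal only up to constant factors. We also do not treat more than two states.

\subsection*{Related literature}

\paragraph{Feasible beliefs.} \citet{morris} extended the no-trade characterization to finite state spaces, for finitely supported distributions. \citet{ab} characterized feasibility when only the empirical distribution of beliefs is observed. Like them, we build examples by assigning signals through a random permutation. These papers concern exact feasibility for the whole population.

\paragraph{Errors and arbitrage.} Measuring a failure of rationality by the profit from bounded bets is an established idea; see \citet{hellman} for common priors and \citet{nascimento} for other settings. \citet{kong} relate the calibration errors of two forecasters to the arbitrage of \citet{abst}, and \citet{kato} certifies calibration error from violations of logical coherence. Theorem~\ref{thm:quant} is a duality of this kind, and we use it as a tool. Our contribution lies in Theorems~\ref{thm:groups} and~\ref{thm:local}.

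\paragraph{From local to global consistency.} Bounds of order $1/\sqrt k$ that follow from the consistency of every $k$ constraints are known as no-dimension Helly theorems \citep{abmt,ivanov}. The upper bounds in Theorem~\ref{thm:groups} use Maurey's sampling method \citep{pisier}, which is standard in that literature.

\paragraph{Distributions with equal marginals.} Theorem~\ref{thm:local} uses the duality between equality of $k$-dimensional marginals and approximation by sums of functions of $k$ variables \citep{bivw}. For symmetric problems on the Boolean cube this leads to univariate polynomials \citep{paturi,williamson}. Polynomial approximation of $|u|$ plays a similar role in the statistical work of \citet{cailow}. These ideas give the regime $k=o(n)$. Our variables are real numbers, and the logarithmic regime requires different arguments. In one step we expand a product over blocks and discard some of its terms, an idea related to the robust polynomials of \citet{sherstov}.

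\bigskip
We set up the model in \S\ref{sec:model}, state the main results in \S\ref{sec:main}, and apply them in \S\ref{sec:appl}. The longer proofs are in the Appendix.

\section{Model}\label{sec:model}

\paragraph{Information structures and feasibility.} The state is $\omega\in\{\ell,h\}$ and the set of agents is $N=\{1,\ldots,n\}$. An \emph{information structure} is a joint distribution $\bP$ of $\omega$ and of signals $s_1,\ldots,s_n$, which take values in arbitrary measurable spaces. Its \emph{prior} is $p=\bP(\omega=h)$. A distribution $P\in\Delta([0,1]^n)$ is \emph{$p$-feasible} if it is the joint distribution of the posteriors $\bP(\omega=h\mid s_i)$ in some information structure with prior $p$. It is \emph{feasible} if it is $p$-feasible for some $p$.\footnote{We allow $p\in\{0,1\}$. This adds only the point masses at $(0,\ldots,0)$ and $(1,\ldots,1)$.} For $K\subseteq N$ we write $P_K$ for the marginal on the coordinates in $K$. The \emph{$k$-agent marginals} of $P$ are the $P_K$ with $|K|=k$.

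\paragraph{Errors.} We now let agents make mistakes when they turn signals into beliefs.

\begin{definition}
A distribution $P$ is \emph{feasible with errors} $(\eps_1,\ldots,\eps_n)$ if there are an information structure and beliefs $x_i=x_i(s_i)$ such that $(x_1,\ldots,x_n)$ has distribution $P$ and
\[
 \E\big|x_i-\bP(\omega=h\mid s_i)\big|\le\eps_i\qquad\text{for all } i\in N.
\]
The \emph{total error} $\err(P)$ is the infimum of $\sum_i\eps_i$ over all such profiles of errors.
\end{definition}

\paragraph{Trading schemes.} Consider a good that is worth $1$ in state $h$ and $0$ in state $\ell$. A \emph{trading scheme} is a profile $a=(a_1,\ldots,a_n)$ of bounded measurable functions $a_i\colon[0,1]\to\R$. An agent with belief $x_i$ buys $a_i(x_i)$ units from the mediator at price $x_i$. Let $\|a_i\|=\sup|a_i|$, and call $a$ a \emph{unit} scheme if $\|a_i\|\le1$ for all $i$. Writing $u^+=\max\{u,0\}$, the mediator's expected profit is at least
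\[
 \Pi_P(a)=\int\Big(\sum_i a_i(x_i)x_i-\Big(\sum_i a_i(x_i)\Big)^+\Big)\,\dd P(x),
\]
regardless of how the state is related to the beliefs. We call $a$ \emph{profitable} if $\Pi_P(a)>0$. Note that $\Pi_P$ is positively homogeneous.

\begin{thmx}[\citealp{abst}]\label{thm:abst}
A distribution $P$ is feasible if and only if no trading scheme is profitable.
\end{thmx}

Throughout, $c$ and $C$ denote positive absolute constants, whose values may change from line to line.

\section{Nearly feasible joint beliefs}\label{sec:main}

\paragraph{A quantitative no-trade theorem.} We first express the errors in terms of profit. Theorem~\ref{thm:abst} is the case of zero errors.

\begin{theorem}\label{thm:quant}
A distribution $P$ is feasible with errors $(\eps_1,\ldots,\eps_n)\in[0,\infty)^n$ if and only if
\begin{equation}\label{eq:quant}
 \Pi_P(a)\le\sum_i\eps_i\|a_i\|\qquad\text{for every trading scheme } a.
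\end{equation}
Moreover, the infimum defining $\err(P)$ is attained, and equals the supremum of $\Pi_P(a)$ over unit schemes.
\end{theorem}

\begin{proof}
Suppose that $P$ is feasible with errors $(\eps_i)$, and let $y_i=\bP(\omega=h\mid s_i)$. Then
\[
 \Pi_P(a)\le\sum_i\E\big(a_i(x_i)(x_i-\one_{\omega=h})\big)=\sum_i\E\big(a_i(x_i)(x_i-y_i)\big)\le\sum_i\eps_i\|a_i\|.
\]
For the converse, let $U$ be the convex, weakly compact set of $u\in L^2(P)$ with $0\le u\le1$. Each $u$ defines an information structure: draw $x\sim P$, let $s_i=x_i$, and let $\omega=h$ with probability $u(x)$. The error of agent $i$ is then
\[
 e_i(u)=\E\big|x_i-\E(u\mid x_i)\big|=\sup_{\|a_i\|\le1}\int a_i(x_i)(x_i-u(x))\,\dd P(x).
\]
The integral is affine in $a_i$, and is affine and weakly continuous in $u$. So the minimax theorem \citep{fan} gives, for every $\lambda\in[0,\infty)^n$,
\begin{equation}\label{eq:minimax}
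 \min_{u\in U}\sum_i\lambda_ie_i(u)=\sup_{\|a_i\|\le\lambda_i}\ \min_{u\in U}\int\sum_ia_i(x_i)(x_i-u(x))\,\dd P(x)=\sup_{\|a_i\|\le\lambda_i}\Pi_P(a).
\end{equation}
The choice $\lambda=(1,\ldots,1)$, together with the necessity of \eqref{eq:quant}, proves the claim about $\err(P)$.

Since each $e_i$ is convex and weakly lower semicontinuous, the set of vectors that dominate $(e_i(u))_i$ for some $u\in U$ is closed, convex and upward closed. If $(\eps_i)$ lies outside this set, then some $\lambda\ge0$ satisfies $\sum_i\lambda_i\eps_i<\min_u\sum_i\lambda_ie_i(u)$. By \eqref{eq:minimax}, condition \eqref{eq:quant} then fails.
\end{proof}

\paragraph{Feasibility within groups.} Suppose that every group of $k$ agents is feasible, possibly with a different information structure for each group. The worst-case error has a simple description. Fill an urn with $\lfloor n/2\rfloor$ balls marked $1$, with as many marked $-1$, and with one ball marked $0$ if $n$ is odd. Let $H_{n,k}$ be the sum of $k$ balls drawn without replacement, and let $W_k$ be the sum of $k$ independent uniform signs. For a bounded random variable $Y$, let
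\[
 T_p(Y)=\min_{t\in\R}\big\{pt+\E(Y-t)^+\big\}.
\]
This is the integral of the quantile function of $Y$ over $[1-p,1]$. For symmetric $Y$ it is largest at $p=1/2$, where it equals $\frac12\E|Y|$.

\begin{theorem}\label{thm:groups}
Fix $1\le k\le n$ and $p\in(0,1)$, and consider the distributions $P\in\Delta([0,1]^n)$ all of whose $k$-agent marginals are $p$-feasible.
\begin{enumerate}
\item The supremum of $\err(P)$ over these distributions equals $\frac nk\,T_p(H_{n,k})$.
\item Each of them is feasible with errors $(\eps,\ldots,\eps)$, where
\[
 \eps=\min\Big\{\frac{T_p(W_k)}{k},\ 2\sqrt{\frac{n-k}{nk}}\Big\}.
\]
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:groups}, where we also check that
\begin{equation}\label{eq:Horder}
 \tfrac19\sqrt{\min\{k,n-k\}}\le\E|H_{n,k}|\le\sqrt{\min\{k,n-k\}}.
\end{equation}
As $T_p(H_{n,k})$ is concave in $p$ and vanishes at $p=0$ and $p=1$, the supremum is of order $\sqrt{n(n-k)/k}$ for every fixed prior. Since $H_{n,k}$ converges in distribution to $W_k$ as $n\to\infty$, the bound $T_p(W_k)/k$ is the best one that does not depend on $n$.

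\paragraph{A local no-trade condition.} The mediator's revenue depends only on the one-agent marginals of $P$. The full joint distribution enters through her liability $(\sum_ia_i(x_i))^+$. Suppose that she must cover this liability with a portfolio of contracts, each of which pays an amount determined by the beliefs of $k$ agents and costs its expected payment. The cost of such a portfolio can be computed from the $k$-agent marginals, even when all $n$ agents trade.

\begin{definition}
A distribution $P$ satisfies the \emph{$k$-local no-trade condition} if
\begin{equation}\label{eq:local}
 \sum_i\int a_i(x_i)x_i\,\dd P_i\le\sum_{|K|=k}\int q_K\,\dd P_K
\end{equation}
for every trading scheme $a$ and all bounded measurable $q_K\colon[0,1]^K\to\R$ such that
\[
 \sum_{|K|=k}q_K(x_K)\ge\Big(\sum_ia_i(x_i)\Big)^+\qquad\text{for all }x\in[0,1]^n.
\]
We denote by $D(n,k)$ the supremum of $\err(P)$ over the distributions that satisfy this condition.
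\end{definition}

By Theorem~\ref{thm:abst} the condition is necessary for feasibility, and for $k=n$ it is also sufficient. Let $\beta_k$ be the error of the best uniform approximation of $|u|$ on $[-1,1]$ by polynomials of degree at most $k$. \citet{bernstein} proved that $k\beta_k$ converges to a positive limit, whose value is $0.2801\ldots$ \citep{varga}. In particular, $c/k\le\beta_k\le C/k$.

\begin{theorem}\label{thm:local}
There are absolute constants $c,C>0$ such that the following hold for all $1\le k<n$.
\begin{enumerate}
\item The worst-case total error satisfies
\[
 \frac{c}{\log\frac n{n-k}}\le D(n,k)\le\frac{C}{\log\frac n{n-k}}.
\]
\item We have $D(n,k)\le n\beta_k$, and $D(n,k)/(n\beta_k)\to1$ whenever $k/n\to0$.
\item Every $P$ that satisfies the $k$-local no-trade condition is feasible with errors $(\eps,\ldots,\eps)$, where
\[
 \eps=\min\Big\{\beta_k,\ \frac{C}{n\log\frac n{n-k}}\Big\}.
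\]
\item There are finitely supported distributions whose total error is arbitrarily close to $D(n,k)$, and whose $k$-agent marginals all coincide with those of a feasible distribution.
\end{enumerate}
\end{theorem}

The last part shows that the $k$-local condition is exactly optimal. Any necessary condition for feasibility that depends only on the $k$-agent marginals must accept those distributions, and so cannot guarantee an error below $D(n,k)$.

The proof is in Appendix~\ref{app:local}. We first show that $D(n,k)$ is the uniform distance, on $[-1,1]^n$, from $|b_1+\cdots+b_n|$ to the sums of functions of $k$ variables. To build an approximation we remove variables by overwriting them with copies of other variables. In Fourier terms, each such step multiplies by roughly the squared modulus of an empirical characteristic function. We combine many steps so as to undo this multiplication, except at frequencies where the multiplier is smaller than a power of $(n-k)/n$. A characteristic function of a bounded random variable has a bounded logarithmic integral, so these frequencies contribute $O(1/\log\frac n{n-k})$. For the lower bound we use a distribution whose characteristic function is this small at all frequencies beyond a multiple of $\log\frac n{n-k}$.

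\section{Applications}\label{sec:appl}

\paragraph{Pairs of agents.} Suppose that each pair of agents satisfies the inequalities of \citet{dawid}, that is, each pair is feasible. All pairs then have the same prior. By Theorem~\ref{thm:groups}, the worst-case value of $\err(P)/n$ is
\[
 \frac{\E|H_{n,2}|}{4}=\frac{m-1}{2(2m-1)},\qquad m=\lceil n/2\rceil.
\]
This is $1/6$ for three agents, and tends to $1/4$.

Pairwise data contain more information than this. Since $0\le u^2+\frac14-|u|\le\frac14$ on $[-1,1]$, the function $s/2+s^2/(2n)+n/8$ lies between $s^+$ and $s^++n/8$ for $|s|\le n$. Hence every feasible $P$ satisfies
\begin{equation}\label{eq:pairs}
 \int\Big(\sum_ia_i(x_i)(2x_i-1)-\frac1n\Big(\sum_ia_i(x_i)\Big)^2\Big)\,\dd P(x)\le\frac n4
\end{equation}
for all unit schemes, and conversely these inequalities imply $\err(P)/n\le1/8$. They depend only on the two-agent marginals, and their guarantee is better than that of pairwise feasibility for every $n\ge3$.

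For example, let three beliefs be a uniformly random permutation of $(\frac14,\frac12,\frac34)$. Each pair is feasible: let the state be $h$ when the two beliefs sum to more than $1$, and break ties with a fair coin. Yet the scheme $a_i(x)=\operatorname{sign}(x-\frac12)$ makes the left side of \eqref{eq:pairs} equal to $1>\frac34$.

\paragraph{Indicator trading schemes.} An \emph{indicator scheme} is one in which each $a_i$ is of the form $\pm\one_{A_i}$. \citet{abst} gave an infeasible three-agent distribution against which no indicator scheme is profitable. The next proposition shows how large this gap can be. Let $I(n,k)$ be the supremum of $\err(P)/n$ over the distributions that admit no profitable indicator scheme with at most $k$ nonzero components.

\begin{proposition}\label{prop:indicator}
For all $n\ge3$ and $2\le k\le n$,
\[
 \frac{c}{\sqrt k}\le I(n,k)\le\frac{\E|W_k|}{2k}\le\frac1{2\sqrt k}.
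\]
For fixed $k$, $I(n,k)\to\E|W_k|/(2k)$ as $n\to\infty$.
\end{proposition}

So in a large population, indicator schemes with $k$ agents give the same worst-case guarantee as arbitrary schemes with $k$ agents. The proof is in Appendix~\ref{app:more}.

\paragraph{Distance to the feasible set.} A small total error also means that the beliefs of all the agents can be corrected by a change of small probability.

\begin{proposition}\label{prop:tv}
Every $P$ is within total variation distance $2\,\err(P)$ of a feasible distribution.
\end{proposition}

This is also proved in Appendix~\ref{app:more}. Two distributions with the same $(n-1)$-agent marginals can be mutually singular. Nevertheless, by Theorem~\ref{thm:local}, if one of them is feasible then the other is within total variation distance $C/\log n$ of some feasible distribution. We do not know whether this rate is optimal for total variation.

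\appendix

\section{Proof of Theorem~\ref{thm:groups}}\label{app:groups}

In the appendices we write $\sigma=\sigma(b)=b_1+\cdots+b_n$ for $b\in\R^n$.

In our examples, an agent's signal is the quantity that she trades. A trading scheme must be a function of her belief, so distinct signals have to induce distinct beliefs. The first lemma arranges this by a small perturbation.

Let $\Gamma\subset[-1,1]$ be finite, let $\mu\in\Delta(\Gamma^n)$, and let $\xi_i\colon\Gamma\to[0,1]$ for $i\in N$. We say that $(\mu,\xi)$ is \emph{Bayesian on $K$} if some information structure for the agents in $K$ has signal distribution $\mu_K$ and posteriors $\xi_i(s_i)$. Let $\upsilon$ be the uniform distribution on $\Gamma^n$, and let
\[
 V(\mu,\xi)=\int\Big(\sum_ib_i\xi_i(b_i)-\sigma(b)^+\Big)\,\dd\mu(b).
\]

\begin{lemma}\label{lem:perturb}
Let $p,\eta\in(0,1)$. There are maps $\xi_i^\eta\colon\Gamma\to[0,1]$, which depend on $\mu$ only through its one-dimensional marginals, such that the distribution $P^\eta$ of $(\xi^\eta_i(b_i))_i$ under $b\sim(1-\eta)\mu+\eta\upsilon$ has the following properties.
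\begin{enumerate}
\item If $(\mu,\xi)$ is Bayesian on $K$, then $P^\eta_K$ is feasible. If the prior of the witnessing structure is $p$, then $P^\eta_K$ is $p$-feasible.
\item $\err(P^\eta)\ge(1-\eta)V(\mu,\xi)-\eta n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $u_i\colon\Gamma\to\R$ with $\sum_gu_i(g)=0$ and $|u_i|<\min\{p,1-p\}/n$. Consider the auxiliary structure in which the signals are $b\sim\upsilon$ and the state is $h$ with probability $p+\sum_iu_i(b_i)$. It has prior $p$ and posteriors $p+u_i(b_i)$. Define
\[
 \xi_i^\eta(g)=\frac{(1-\eta)\mu_i(g)\xi_i(g)+\eta\,(p+u_i(g))/|\Gamma|}{(1-\eta)\mu_i(g)+\eta/|\Gamma|}.
\]
If $(\mu,\xi)$ is Bayesian on $K$, then these are the posteriors in the mixture, with weights $1-\eta$ and $\eta$, of the witnessing structure and the auxiliary one. This proves the first claim.

For $g\ne g'$, the difference $\xi_i^\eta(g)-\xi_i^\eta(g')$ is affine in $u_i$. It is not constant, since it increases when we raise $u_i(g)$ and lower $u_i(g')$ by the same amount. So we can choose $u_i$, outside finitely many hyperplanes, to make $\xi_i^\eta$ injective. Take a unit scheme with $a_i(\xi_i^\eta(g))=g$. Then
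\[
 \Pi_{P^\eta}(a)=(1-\eta)V(\mu,\xi)+\eta\,\E\big(\one_{\omega=h}\,\sigma-\sigma^+\big),
\]
where the expectation refers to the auxiliary structure and is at least $-n$. The second claim follows from Theorem~\ref{thm:quant}.
\end{proof}

\begin{lemma}\label{lem:signs}
Let $Z_1,\ldots,Z_k$ be i.i.d., with values in $[-1,1]$ and mean $m$. Then for every $t\in\R$,
\[
 \tfrac1k\,\E(Z_1+\cdots+Z_k-t)^+-m^+\le\tfrac1k\,\E(W_k-t)^+.
\]
\end{lemma}

\begin{proof}
Replace each $Z_l$, independently, by a random sign with conditional mean $Z_l$. By Jensen's inequality the left side does not decrease. For signs, the monotone coupling shows that its first term is a nondecreasing, $1$-Lipschitz function of $m$. Hence the left side is largest at $m=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Suppose that all $k$-agent marginals of $P$ are $p$-feasible. If a scheme $a$ has at most $k$ nonzero components, then an information structure for the agents concerned gives, for every $t$,
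\begin{equation}\label{eq:group}
 \int\sum_ia_i(x_i)x_i\,\dd P=\E\Big(\one_{\omega=h}\sum_ia_i(x_i)\Big)\le pt+\int\Big(\sum_ia_i(x_i)-t\Big)^+\dd P.
\end{equation}

\emph{Upper bound in part 1.} Let $a$ be a unit scheme. Apply \eqref{eq:group} to its restriction to a uniformly random group $K$ of size $k$, take the expectation, and multiply by $n/k$. This gives
\[
 \Pi_P(a)\le\frac nk\,pt+\max_{b\in[-1,1]^n}\big\{\phi(b)-\sigma(b)^+\big\},\qquad
 \phi(b)=\frac nk\,\E\Big(\sum_{i\in K}b_i-t\Big)^+.
\]
The function $\phi$ is nondecreasing and $1$-Lipschitz in each coordinate. So $\phi-\sigma^+$ does not decrease when we raise coordinates while $\sigma<0$, or lower them while $\sigma>0$. The maximum is therefore attained on the polytope $\{b\in[-1,1]^n:\sigma(b)=0\}$, and by convexity at one of its vertices. A vertex has at most one coordinate in $(-1,1)$. That coordinate is an integer, because the sum is zero. Thus the vertices are the orderings of the urn, and the maximum equals $\frac nk\E(H_{n,k}-t)^+$. Minimizing over $t$ and applying Theorem~\ref{thm:quant} gives the bound.

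\emph{Lower bound in part 1.} Let $\mu$ be the distribution of a uniformly random ordering $b$ of the urn, and write $H=H_{n,k}$. Choose $w\colon\R\to[0,1]$ that equals $1$ above some threshold and $0$ below it, with $\E w(H)=p$. Then $\E(Hw(H))=T_p(H)$. For a group $K$ of size $k$, let the signals be $(b_i)_{i\in K}$ and let $\omega=h$ with probability $w(\sum_{i\in K}b_i)$. By exchangeability, the posterior of $i\in K$ is $\xi(b_i)$ for a function $\xi$ that depends on neither $i$ nor $K$. So $(\mu,\xi)$ is Bayesian on every such $K$, with prior $p$. Moreover $\E(b_i\xi(b_i))=T_p(H)/k$ and $\sigma(b)=0$, so that $V(\mu,\xi)=\frac nkT_p(H)$. Now apply Lemma~\ref{lem:perturb} and let $\eta\to0$.

\emph{Part 2.} By Theorem~\ref{thm:quant}, it suffices to show $\Pi_P(a)\le\eps$ when the numbers $\lambda_i=\|a_i\|$ sum to $1$. Draw agents $i_1,\ldots,i_k$ independently from the distribution $\lambda$, and multiply $a_i$ by $|\{l:i_l=i\}|/(k\lambda_i)$ whenever $\lambda_i>0$. The resulting random scheme has mean $a$ and at most $k$ nonzero components. For fixed $x$, its total quantity is the average of the i.i.d.\ variables $Z_l=a_{i_l}(x_{i_l})/\lambda_{i_l}\in[-1,1]$, whose mean is $\sum_ia_i(x_i)$. Inequality \eqref{eq:group}, with $t/k$ in place of $t$, and Lemma~\ref{lem:signs} give $\Pi_P(a)\le T_p(W_k)/k$.

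For the other bound, let $r=n-k$. If $r>n/4$, then $T_p(W_k)/k\le1/(2\sqrt k)\le\sqrt{r/(nk)}$ and we are done. Otherwise consider the $m=\lceil n/2\rceil$ agents with the smallest $\lambda_i$. Each of them has $\lambda_i\le2/n$. Set the trades of a uniformly random $r$ of them to zero, and multiply the trades of the other $m-r$ by $m/(m-r)\le2$. This random scheme again has mean $a$ and at most $k$ nonzero components. For fixed $x$, the change $Y$ in the total quantity has mean zero and variance at most $4r(2/n)^2$. By \eqref{eq:group} with $t=0$,
\[
 \Pi_P(a)\le\sup_x\E Y^+=\tfrac12\sup_x\E|Y|\le\frac{2\sqrt r}{n}\le2\sqrt{\frac r{nk}}.\qedhere
\]
\end{proof}

It remains to check \eqref{eq:Horder}. The urn sums to zero, so $|H_{n,k}|$ and $|H_{n,n-k}|$ have the same distribution, and we may assume that $1\le k\le n/2$. Then $\E H^2=k\cdot\frac{n-k}{n-1}\cdot\frac{2\lfloor n/2\rfloor}{n}$ lies in $[k/3,k]$. The expectation of a convex function of the sum is at least as large under sampling with replacement \citep[Theorem~4]{hoeffding}, so $\E H^4\le3k^2$. H\"older's inequality gives $\sqrt k\ge\E|H|\ge(\E H^2)^{3/2}(\E H^4)^{-1/2}\ge\sqrt k/9$.

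\section{Proof of Theorem~\ref{thm:local}}\label{app:local}

Throughout this section, $r=n-k\ge1$ and $\rho=r/n$. Let $\cJ_k$ be the linear span of the continuous real functions of $b=(b_1,\ldots,b_n)$ that depend on at most $k$ coordinates. For $\lambda\in[0,\infty)^n$ define
\[
 A_k(\lambda)=\inf_{q\in\cJ_k}\ \max_{|b_i|\le\lambda_i}\big|\,|\sigma(b)|-q(b)\big|,
\]
and let $A(n,k)=A_k(1,\ldots,1)$. We will twice use the identity
\begin{equation}\label{eq:abs}
 |s|=\frac2\pi\int_0^\infty\frac{1-\cos ts}{t^2}\,\dd t .
\end{equation}

\paragraph{Reduction to an approximation problem.}

\begin{lemma}\label{lem:reduction}
If $P$ satisfies the $k$-local no-trade condition and $\|a_i\|\le\lambda_i$ for all $i$, then $\Pi_P(a)\le A_k(\lambda)$. Moreover $D(n,k)=A(n,k)$, and part 4 of Theorem~\ref{thm:local} holds.
\end{lemma}

\begin{proof}
Let $q\in\cJ_k$ be within $\eps$ of $|\sigma|$ on the box $\prod_i[-\lambda_i,\lambda_i]$. Then $\tilde q=(\sigma+q+\eps)/2$ belongs to $\cJ_k$ and satisfies $\sigma^+\le\tilde q\le\sigma^++\eps$ on the box. Applying \eqref{eq:local} to the portfolio $\tilde q(a_1(x_1),\ldots,a_n(x_n))$ gives $\Pi_P(a)\le\eps$. This proves the first claim, and by Theorem~\ref{thm:quant} it shows that $D(n,k)\le A(n,k)$.

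For the converse we may assume that $A(n,k)>0$. By the Hahn--Banach and Riesz theorems, there is a signed measure on $[-1,1]^n$ of norm $1$ that annihilates $\cJ_k$ and integrates $|\sigma|$ to $A(n,k)$. Its positive and negative parts each have mass $1/2$. Doubling them, we obtain probability measures $\mu'$ and $\mu$ with the same $k$-dimensional marginals. Since $\sigma^+=(\sigma+|\sigma|)/2$ and $\sigma\in\cJ_k$,
\[
 \int\sigma^+\,\dd\mu'-\int\sigma^+\,\dd\mu=A(n,k).
\]
Round each coordinate to a finite grid $\Gamma\subset[-1,1]$, moving it by at most $\eta$, and keep the names $\mu,\mu'$. The marginals remain equal, and the displayed difference is at least $A(n,k)-2\eta n$.

Let $\xi_i(g)=\mu'(\sigma>0\mid b_i=g)$, defined arbitrarily if $\mu'_i(g)=0$. Then $(\mu',\xi)$ is Bayesian on $N$. As $\mu_i=\mu_i'$,
\[
 V(\mu,\xi)=\int\sigma\,\one_{\sigma>0}\,\dd\mu'-\int\sigma^+\,\dd\mu\ge A(n,k)-2\eta n.
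\]
Apply Lemma~\ref{lem:perturb} to $(\mu,\xi)$ and to $(\mu',\xi)$, with $p=1/2$ and the same maps $\xi_i^\eta$. We obtain two finitely supported distributions with the same $k$-agent marginals. The second is feasible, so both satisfy the $k$-local condition. The total error of the first is at least $(1-\eta)(A(n,k)-2\eta n)-\eta n$. Let $\eta\to0$.
\end{proof}

\paragraph{The upper bound.} We need two lemmas. The first constructs a polynomial $1-\Psi$ that has no monomials of low degree, is close to $1$ when the sum of its arguments is not too small, and stays bounded even when some arguments are slightly negative.

\begin{lemma}\label{lem:cutoff}
Let $M,R$ be positive integers and let $\delta\in(0,1]$, with $R\ge8\delta M$. There is a real polynomial $\Psi(\theta_1,\ldots,\theta_M)$, affine in each variable, such that
\begin{enumerate}
\item every monomial of $1-\Psi$ has degree greater than $R$;
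\item $|\Psi|\le3$ on $[-\delta,1]^M$;
\item $|\Psi(\theta)|\le e^{-R}$ if $\theta\in[-\delta,1]^M$ and $\sum_j\theta_j\ge12R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $v_j=\theta_j/2$ and
\[
 G(z)=\prod_{j=1}^M(1-v_j+v_jz)=\sum_{l\ge0}\gamma_lz^l .
\]
Each coefficient $\gamma_l$ is affine in each $\theta_j$, and all its monomials have degree at least $l$. Also $\sum_l\gamma_l=G(1)=1$. Define
\[
 \Psi=\sum_{l\ge0}\tau_l\gamma_l,\qquad\tau_l=\min\{1,(2-l/R)^+\}.
\]
Then $1-\Psi=\sum_{l>R}(1-\tau_l)\gamma_l$, which gives the first claim. Now fix $\theta\in[-\delta,1]^M$ and let $s=\sum_j\theta_j$.

Suppose that $s\ge2\delta M$. Since $v_j(1-v_j)\ge\theta_j/4-\delta/2$, we have $\sum_jv_j(1-v_j)\ge0$. Hence for $|z|=1$,
\[
 |G(z)|^2=\prod_j\big(1-v_j(1-v_j)|z-1|^2\big)\le\exp\Big(-|z-1|^2\sum_jv_j(1-v_j)\Big)\le1.
\]
The number $\Psi$ is the average over the unit circle of $G$ times the de la Vall\'ee Poussin kernel $\sum_{l\in\mathbb Z}\tau_{|l|}z^l=2F_{2R}-F_R$. Here $F_R=\sum_{l\in\mathbb Z}(1-|l|/R)^+z^l$ is the Fej\'er kernel, which is nonnegative and has average $1$. So $|\Psi|\le3$.

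Suppose that $s<2\delta M$. Then $\sum_j|\theta_j|\le s+2\delta M<4\delta M$. For $|z|=3$ we get $|G(z)|\le\prod_j(1+2|\theta_j|)\le e^{R}$. Cauchy's estimate gives $|\gamma_l|\le3^{-l}e^R$, and so $|1-\Psi|\le\sum_{l>R}3^{-l}e^R\le1/2$. This completes the proof of the second claim.

Finally, suppose that $s\ge12R$. For $|z|=1/2$, the modulus of the $j$th factor of $G$ is at most $1-\theta_j/4$ if $\theta_j\ge0$, and at most $1+3|\theta_j|/4$ otherwise. In both cases it is at most $\exp(-\theta_j/4+\delta/2)$. Thus $|\gamma_l|\le2^le^{-3R+R/16}$, and
\[
 |\Psi|\le\sum_{l<2R}|\gamma_l|\le4^Re^{-3R+R/16}\le e^{-R}.\qedhere
\]
\end{proof}

The second lemma is a classical estimate; see \citet{koosis}.

\begin{lemma}\label{lem:log}
Let $\psi$ be the characteristic function of a symmetric random variable $Z$ with $|Z|\le4$. Then
\[
 \int_0^\infty\log\frac1{|\psi(t)|}\,\frac{\dd t}{t^2}\le2\pi.
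\]
\end{lemma}

\begin{proof}
The entire function $f(z)=\E e^{\ii z(Z+4)}$ is bounded by $1$ in the upper half-plane, and $|f|=|\psi|$ on $\R$. For $y>0$ we have $f(\ii y)=e^{-4y}\E\cosh(yZ)\ge e^{-4y}$. Since $\log|f|$ is subharmonic and bounded above, it is at most its Poisson integral:
\[
 -4y\le\log|f(\ii y)|\le\frac2\pi\int_0^\infty\frac{y\log|\psi(t)|}{t^2+y^2}\,\dd t.
\]
Divide by $y$, let $y\to0$, and apply monotone convergence.
\end{proof}

\begin{lemma}\label{lem:upper}
If $\sum_i\lambda_i=n$, then $A_k(\lambda)\le\min\{n\beta_k,\ C/\log(1/\rho)\}$.
\end{lemma}

\begin{proof}
On the box we have $|\sigma|\le n$, and every polynomial of degree at most $k$ in $\sigma$ lies in $\cJ_k$. Hence $A_k(\lambda)\le n\beta_k\le Cn/k$. Fix a small absolute constant $\rho_0>0$. If $\rho>\rho_0$, then $\log(1/\rho)\le(1-\rho)/\rho\le k/(\rho_0n)$, and the second bound follows from the first. Assume from now on that $\rho\le\rho_0$.

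\emph{Parameters.} Let
\[
 m=\lfloor\rho^{-1/3}\rfloor,\qquad\delta=\frac1{m-1},\qquad M=\Big\lfloor\frac n{2m}\Big\rfloor,\qquad R=\lceil8\delta M\rceil.
\]
For $\rho_0$ small enough we have $m\ge2$, $M\ge n/(4m)$ and $192\,\delta\le\rho^{1/4}$. It follows that $8\delta M\ge2n/m^2\ge2n^{1/3}r^{2/3}\ge1$. In particular $R\le16\delta M$, and
\begin{equation}\label{eq:params}
 R\ge\max\{r,n^{1/3}\},\qquad 12R/M\le192\,\delta\le\rho^{1/4}.
\end{equation}
At least $n/2$ agents have $\lambda_i\le2$. Among them choose $M$ disjoint blocks $B_1,\ldots,B_M$ of size $m$.

\emph{The approximation.} Independently for each block $B_j$, draw a uniformly random ordered pair $(i_j,i_j')$ of distinct members. Let $Z_j=b_{i_j}-b_{i'_j}$. For $J\subseteq\{1,\ldots,M\}$ define
\[
 f_J(b)=\E\Big|\sigma(b)+\sum_{j\in J}Z_j\Big|.
\]
For each realization of the pairs, the expression inside the expectation does not involve the $|J|$ variables $b_{i_j'}$ with $j\in J$. So $f_J\in\cJ_k$ whenever $|J|\ge r$. Take $\Psi$ from Lemma~\ref{lem:cutoff}, write $1-\Psi(\theta)=\sum_{|J|>R}c_J\prod_{j\in J}\theta_j$, and let
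\[
 q=\sum_{|J|>R}c_Jf_J .
\]
The coefficients $c_J$ do not depend on $b$, and $R\ge r$. Thus $q\in\cJ_k$.

\emph{The error.} Fix $b$ in the box. Each $Z_j$ is symmetric and satisfies $|Z_j|\le4$. Its characteristic function is
\[
 \theta_j(t)=\frac{\big|\sum_{i\in B_j}e^{\ii tb_i}\big|^2-m}{m(m-1)}\in[-\delta,1].
\]
By independence, $\E\cos t(\sigma+\sum_{j\in J}Z_j)=\cos(t\sigma)\prod_{j\in J}\theta_j(t)$. Applying \eqref{eq:abs} to $|\sigma|$ and to each $f_J$, we obtain
\begin{equation}\label{eq:error}
 |\sigma(b)|-q(b)=\frac2\pi\int_0^\infty\frac{g(0)-g(t)}{t^2}\,\dd t,\qquad g(t)=\Psi(\theta(t))\cos(t\sigma).
\end{equation}
By Lemma~\ref{lem:cutoff}, $|g|\le3$ on $\R$. Let $\psi=\frac1M\sum_j\theta_j$, and split the integral according to whether $t$ lies in
\[
 E=\{t>0:\psi(t)<12R/M\}.
\]

Since $\psi\ge-\delta$, \eqref{eq:params} gives $|\psi|\le\rho^{1/4}$ on $E$. The function $\psi$ is the characteristic function of a mixture of the $Z_j$. Lemma~\ref{lem:log} therefore yields
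\[
 \int_E\frac{|g(0)-g(t)|}{t^2}\,\dd t\le6\int_E\frac{\dd t}{t^2}\le\frac{48\pi}{\log(1/\rho)}.
\]

For $t\ge0$ outside $E$, including $t=0$, Lemma~\ref{lem:cutoff} gives $|g(t)|\le e^{-R}$. To handle small $t$, note that $g$ is a finite linear combination of cosines with frequencies at most $n+4M\le2n$. By Bernstein's inequality for bounded functions of exponential type, $|g''|\le3(2n)^2$. As $g'(0)=0$, we get $|g(0)-g(t)|\le6n^2t^2$. Hence
\[
 \int_{(0,\infty)\setminus E}\frac{|g(0)-g(t)|}{t^2}\,\dd t\le\int_0^\infty\min\Big\{6n^2,\frac{2e^{-R}}{t^2}\Big\}\,\dd t\le7ne^{-R/2}.
\]
Since $R\ge n^{1/3}$, this is at most $C/\log n\le C/\log(1/\rho)$. Substituting both bounds in \eqref{eq:error} completes the proof.
\end{proof}

\paragraph{The lower bound.}

\begin{lemma}\label{lem:lower}
For all $1\le k<n$, we have $A(n,k)\ge c/\log(1/\rho)$.
\end{lemma}

\begin{proof}
Assume first that $r\le n/2$. Let $L=\lceil L_0\log(n/r)\rceil$, where $L_0\ge16$ is a large absolute constant. Note that $L\ge L_0\log2$. The function $r\mapsto r\log(n/r)$ is concave, and is at least $\frac12\log n$ at $r=1$ and at $r=n/2$. Therefore
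\begin{equation}\label{eq:L}
 e^{-Lr/4}\le n^{-2}.
\end{equation}
Let $q\in\cJ_k$ be within $\eps$ of $|\sigma|$ on $[-1,1]^n$. We show that $\eps\ge c/L$. We may assume that $\eps\le n$, so that $|q|\le2n$.

\emph{The function $q$ is almost orthogonal to high frequencies of $\sigma$.} Let $b_1,\ldots,b_n$ be independent, each distributed as the average of $L$ independent uniform variables on $[-1,1]$. Fix $t\ge3L$, and let
\[
 \kappa=\E e^{\ii tb_1}=\Big(\frac{\sin(t/L)}{t/L}\Big)^L,\qquad\text{so that}\quad|\kappa|\le e^{-L}.
\]
Consider the Hoeffding decomposition
\[
 e^{\ii t\sigma}=\sum_{B\subseteq N}\kappa^{n-|B|}\prod_{i\in B}(e^{\ii tb_i}-\kappa).
\]
Its terms are orthogonal, and those with $|B|>k$ are orthogonal to $q$. The sum of the remaining terms has squared norm
\[
 \sum_{j\ge r}\binom nj\kappa^{2j}(1-\kappa^2)^{n-j}\le\binom nr\kappa^{2r}\le\Big(\frac{en}r\Big)^re^{-2Lr}\le e^{-Lr}.
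\]
The first inequality is a union bound, and the last uses $L\ge1+\log(n/r)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:orth}
 |\E(q\cos t\sigma)|\le2ne^{-Lr/2}\qquad\text{for all }t\ge3L.
\end{equation}

\emph{The function $|\sigma|$ is not.} Fix a smooth probability density $\chi$ supported in $[1,2]$, and let $g(u)=\int\chi(t)\cos(tu)\,\dd t$. This is a Schwartz function, and $\int_\R g(u)\cos(tu)\,\dd u=\pi\chi(t)$ for $t\ge0$. So \eqref{eq:abs} gives
\[
 \int_\R|u|\,g(u)\,\dd u=-2\int\frac{\chi(t)}{t^2}\,\dd t\le-\frac12.
\]
The variable $X=3L\sigma$ is a sum of $nL$ independent uniform variables on $[-3,3]$. Its density $f$ is symmetric and unimodal, and is supported in $[-3nL,3nL]$. Thus $f\le f(0)$ and $f(0)\ge1/(6nL)$. By the local central limit theorem, $f(u)/f(0)\to1$ for each $u$ as $nL\to\infty$. For $L_0$ large enough, dominated convergence therefore gives $|\E(|X|g(X))|\ge f(0)/4$. Also $\E|g(X)|\le f(0)\|g\|_1$.

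Averaging \eqref{eq:orth} over the frequencies $3Lt$, with $t$ drawn from $\chi$, shows that $|\E(q\,g(X))|\le2ne^{-Lr/2}$. Hence
\[
 \frac{f(0)}{12L}\le\big|\E(|\sigma|\,g(X))\big|\le\eps f(0)\|g\|_1+2ne^{-Lr/2}.
\]
Dividing by $f(0)$ and using \eqref{eq:L}, we get
\[
 \frac1{12L}\le\eps\|g\|_1+12n^2Le^{-Lr/2}\le\eps\|g\|_1+12Le^{-L/4}.
\]
For $L_0$ large, the last term is at most $1/(24L)$. So $\eps\ge c/L$, which proves the lemma for $k\ge n/2$.

Now let $k<n/2$ and $m=\lfloor n/(2k)\rfloor$. Form $2k$ disjoint blocks of $m$ coordinates. Restrict to the vectors that are constant on each block and zero elsewhere. This restriction preserves sums of functions of $k$ variables, so $A(n,k)\ge m\,A(2k,k)\ge cn/k$. Since $\log(1/\rho)\ge k/n$, the lemma follows.
\end{proof}

\paragraph{The constant for $k=o(n)$.} We use the following consequence of the main theorem of \citet{rakhmanov}.

\begin{thmx}[Rakhmanov]\label{thm:rakh}
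For every $\eta\in(0,1)$ there are $\alpha_\eta,C_\eta>0$ with the following property. If a polynomial of degree at most $\alpha_\eta n$ is bounded in absolute value by $1$ at the points $(2j-n)/(n+1)$, $j=0,\ldots,n$, then it is bounded in absolute value by $C_\eta$ on $[-1+\eta,1-\eta]$.
\end{thmx}

\begin{lemma}\label{lem:constant}
If $k/n\to0$, then $\liminf A(n,k)/(n\beta_k)\ge1$.
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1/4)$, and let $C_\eta$ denote constants that depend only on $\eta$. Take $q\in\cJ_k$ within $\eps=A(n,k)+1$ of $|\sigma|$. By Lemma~\ref{lem:upper}, $\eps\le Cn/k$. Restrict $q$ to $\{-1,1\}^n$ and average it over permutations of the coordinates. The result is a symmetric multilinear polynomial of degree at most $k$, and hence a polynomial of degree at most $k$ in $\sigma$. After rescaling we obtain a polynomial $Q$ of degree at most $k$ that is within $\eps/(n+1)$ of $|u|$ on the grid of Theorem~\ref{thm:rakh}.

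Convolving the $1$-Lipschitz function $|\cos\varphi|$ with the Jackson kernel, and substituting $u=\cos\varphi$, gives a polynomial $Q_0$ of degree at most $k$ such that $\big|Q_0(u)-|u|\big|\le C/k$ and $|Q_0'(u)|\le(1-u^2)^{-1/2}$ on $(-1,1)$; see \citet[Chapter~7]{devore}. Then $|Q-Q_0|\le C/k$ on the grid. Once $k/n$ is small, Theorem~\ref{thm:rakh} gives $|Q-Q_0|\le C_\eta/k$ on $[-1+\eta,1-\eta]$. By Bernstein's inequality for polynomials, $|Q'-Q_0'|\le C_\eta$ on $[-1+2\eta,1-2\eta]$, and so $|Q'|\le C_\eta$ there.

Every point of this interval is within $2/(n+1)$ of a grid point in it. Hence $Q$ is within $(\eps+C_\eta)/(n+1)$ of $|u|$ on the whole interval. By the definition of $\beta_k$,
\[
 (1-2\eta)(n+1)\beta_k\le A(n,k)+1+C_\eta.
\]
Since $n\beta_k\ge cn/k\to\infty$ and $\eta$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Lemma~\ref{lem:reduction} gives part 4 and the identity $D(n,k)=A(n,k)$. Part 1 then follows from Lemmas~\ref{lem:upper} and~\ref{lem:lower}, and part 2 from Lemmas~\ref{lem:upper} and~\ref{lem:constant}. For part 3, scale a nonzero scheme $a$ so that $\sum_i\|a_i\|=n$. Lemmas~\ref{lem:reduction} and~\ref{lem:upper} give $\Pi_P(a)\le n\eps=\eps\sum_i\|a_i\|$, and Theorem~\ref{thm:quant} applies.
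\end{proof}

\section{Additional proofs}\label{app:more}

\begin{proof}[Proof of Proposition~\ref{prop:indicator}]
We begin with the upper bound. Since $\E|W_{2j+1}|/(2j+1)=\E|W_{2j}|/(2j)=\binom{2j}j4^{-j}$, we may assume that $k$ is even. Suppose that no indicator scheme with at most $k$ nonzero components is profitable. The two-agent schemes with $a_i\equiv1$ and $a_j\equiv-1$ show that all beliefs have the same mean.

Let $|K|=k$, and consider a scheme with values $\pm\frac12$ for $i\in K$ and $0$ otherwise. Adding $\frac12$ for half of the agents in $K$, and subtracting $\frac12$ for the other half, gives an indicator scheme with the same profit. By homogeneity, no scheme with values $\pm1$ on $K$ and $0$ elsewhere is profitable.

Let $a$ be a unit scheme. Draw $U_1,\ldots,U_n$ independently and uniformly from $[-1,1]$. Let $\zeta_i(x_i)=1$ if $a_i(x_i)\ge U_i$, and $\zeta_i(x_i)=-1$ otherwise. Apply the previous paragraph to the restriction of $\zeta$ to a uniformly random group $K$, and take expectations. We obtain
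\[
 \frac{\Pi_P(a)}n\le\max_{b\in[-1,1]^n}\Big\{\frac{\phi(b)}k-\frac{\sigma(b)^+}n\Big\},\qquad\phi(b)=\E\Big(\sum_{i\in K}\zeta_i\Big)^+,
\]
where now the $\zeta_i$ are independent signs with means $b_i$. The function $\phi$ is symmetric and is affine in each coordinate. As a function of two coordinates it thus has the form $\alpha_0+\alpha_1(b_i+b_j)+\alpha_2b_ib_j$, and $\alpha_2\ge0$ by the convexity of $u^+$. So replacing two coordinates by their average does not decrease $\phi$. By repeated averaging and continuity, the maximum is attained at a constant vector. Lemma~\ref{lem:signs} bounds it by $\E W_k^+/k=\E|W_k|/(2k)$, and Theorem~\ref{thm:quant} gives the upper bound.

By Theorem~\ref{thm:groups}, $I(n,k)\ge\E|H_{n,k}|/(2k)$. This gives the limit as $n\to\infty$, and by \eqref{eq:Horder} it gives the lower bound for $k\le n/2$. For the remaining $k$ it suffices to show that $I(n,n)\ge c/\sqrt n$.

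Form $\lfloor n/3\rfloor$ disjoint triples of agents. Independently for each triple, draw its three coordinates $b_i$ uniformly from the seven vectors consisting of $(0,0,0)$ and the permutations of $(-1,0,1)$. Let $b_i=0$ for any remaining agents. Let $P$ be the distribution of the beliefs $x_i=\frac12+\delta b_i$, where $\delta=1/(30\sqrt n)$. Viewing a scheme as a function of $b$, we have
\begin{equation}\label{eq:triples}
 \Pi_P(a)=\delta\sum_i\E(a_ib_i)-\frac12\,\E\Big|\sum_ia_i\Big|.
\end{equation}
The scheme $a_i=b_i$ shows that $\err(P)\ge\frac{12}7\delta\lfloor n/3\rfloor\ge c\sqrt n$.

Now let $a$ be an indicator scheme. Call a triple \emph{active} if one of its $a_i$ is not constant on $\{-1,0,1\}$, and let $m$ be the number of active triples. The first term in \eqref{eq:triples} is at most $\frac67\delta m\le\sqrt m/30$. If $m=0$ we are done, so assume that $m\ge1$.

The total quantity $Y_j$ traded by an active triple $j$ is not constant. Otherwise, with $d_i(u)=a_i(u)-a_i(0)$, we would have $d_i(1)+d_{i'}(-1)=0$ for all distinct $i,i'$ in the triple. This forces $d_i(1)=-d_i(-1)$ for each $i$. As $a_i$ takes at most two values, it follows that $d_i=0$, and the triple is not active.

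Let $Y_j'$ be independent copies of the $Y_j$. These variables are integer valued, and $\bP(Y_j\ne Y_j')\ge12/49$. Let $X\le m$ be the number of active triples with $Y_j\ne Y_j'$. The agents outside active triples trade constant quantities. Symmetrization and Khintchine's inequality therefore give
\[
 \frac12\,\E\Big|\sum_ia_i\Big|\ge\frac14\,\E\Big|\sum_j(Y_j-Y_j')\Big|\ge\frac{\E\sqrt X}{4\sqrt3}\ge\frac{\E X}{4\sqrt{3m}}\ge\frac{\sqrt3}{49}\sqrt m\ge\frac{\sqrt m}{30}.
\]
Hence no indicator scheme is profitable.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tv}]
By the proof of Theorem~\ref{thm:quant}, there is an information structure with signals $x\sim P$ whose posteriors $y_i=\bP(\omega=h\mid x_i)$ satisfy $\sum_i\E|x_i-y_i|=\err(P)$. We modify the joint measure of the state and the signals, allowing two new signals that reveal the state. Consider an agent $i$ and a signal $x_i$ with $y_i>x_i$. All masses below are densities with respect to $P_i$.

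If $x_i\le1/2$, then in state $h$ we randomly replace this signal by the revealing one, on a mass of $(y_i-x_i)/(1-x_i)\le y_i$. The signal $x_i$ then has mass $x_i(1-y_i)/(1-x_i)$ in state $h$ and mass $1-y_i$ in state $\ell$.

If $x_i>1/2$, then we add a mass of $(y_i-x_i)/x_i$ on which the state is $\ell$, agent $i$ receives $x_i$, and all other agents are told the state. The signal $x_i$ then has mass $y_i$ in state $h$ and mass $y_i(1-x_i)/x_i$ in state $\ell$.

In both cases the posterior at the signal $x_i$ becomes $x_i$, the mass involved is at most $2|x_i-y_i|$, and the posteriors of the other agents are unaffected. Signals with $y_i<x_i$ are treated symmetrically. Make these changes for all the agents. Let $\alpha$ be the total added mass, and let $\alpha'$ be the original mass on which some signal is replaced. Then $\alpha+\alpha'\le2\,\err(P)$. After normalization we have an information structure whose distribution of posteriors shares with $P$ a mass of at least $(1-\alpha')/(1+\alpha)\ge1-2\,\err(P)$.
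\end{proof}

\end{document}
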